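\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\FP}{\mathbb{FP}}
\newcommand{\sO}{s_\Omega}

\begin{document}

\title[The critical exponent for the geodesic Riesz energy]{The critical exponent for the geodesic distance Riesz energy on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents for which the uniform measure $\sigma$ on a projective space $\FP^d$, $d\ge2$, minimizes the Riesz energy of the geodesic distance,
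$$\frac1s\int_{\FP^d}\int_{\FP^d}\vartheta(x,y)^{-s}\,d\mu(x)\,d\mu(y),\qquad s<d\dim_{\mathbb R}\mathbb F.$$
This happens if and only if $s\ge\frac12(d-1)\dim_{\mathbb R}\mathbb F-1$, and $\sigma$ is then the only minimizer, even at the endpoint. The result solves a problem of Bilyk, Matzke and Nathe, and it corrects the values suggested by numerical experiments on $\RP^2$ and $\RP^3$. The proof rests on a criterion for the positivity of Jacobi coefficients, derived from Clausen's formula, and on the asymptotics of these coefficients.

We also prove a sharp stability estimate in the whole range of minimality, and show that the phase transition at the critical exponent has infinite order.
\end{abstract}

\maketitle

\section{Introduction and background}\label{s.intro}

Let $\theta(x,y)=\arccos|x\cdot y|$ be the non-obtuse angle between the lines through $x,y\in\mathbb S^d$. This paper concerns the energy
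\begin{equation}\label{e.def}
I_\lambda(\mu)=\int_{\mathbb S^d}\int_{\mathbb S^d}\theta(x,y)^\lambda\,d\mu(x)\,d\mu(y),\qquad\lambda>-d,
\end{equation}
of a Borel probability measure $\mu$, where the kernel is taken to be $-\log\theta$ if $\lambda=0$. By an \emph{optimizer} we mean a maximizer if $\lambda>0$ and a minimizer if $\lambda\le0$. We ask for which $\lambda$ the uniform measure $\sigma$ is an optimizer, and we answer this question on all projective spaces.

The main result is Theorem \ref{t.geodriesz}; Theorem \ref{t.main} is its real case. After the preliminaries of \S\ref{s.prelim}, we prove in \S\ref{s.pos} that the Jacobi coefficients of the kernel are positive down to the critical exponent, and in \S\ref{s.asymp} that infinitely many of them are negative beyond it. These facts are converted into statements about measures in \S\ref{s.singular}. The transition itself is studied in \S\ref{s.below}.

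\subsection{The Fejes T\'oth conjecture and earlier results}
The energy \eqref{e.def} originates in a conjecture of Fejes T\'oth \cite{FejT}. In integral form it says that $I_1$ is maximized by the measure which gives equal mass to the vectors of an orthonormal basis. Lim and McCann \cite{LimM} proved the corresponding statement for all $\lambda$ above a threshold lying in $[1,2)$.

At the other end of the scale, Bilyk, Matzke and Nathe \cite[Theorem 1.1]{BMN} showed that $\sigma$ is the unique optimizer for $-d<\lambda\le2-d$, $d\ge2$. They conjectured \cite[Remark 1.1]{BMN} that there is a number $\lambda_d$ such that $\sigma$ is the unique optimizer for $\lambda<\lambda_d$ and is not an optimizer for $\lambda>\lambda_d$. They also reported computations of Grabner pointing to $\lambda_2\ge0.59$ and $\lambda_3\ge0.125$. We prove the conjecture and find $\lambda_d$.

\begin{theorem}\label{t.main}
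Let $d\ge2$ and $\lambda>-d$. The uniform measure on $\mathbb S^d$ optimizes $I_\lambda$ if and only if
$$\lambda\le\frac{3-d}{2}.$$
In this range it is the only optimizer, up to moving mass between antipodal points.
\end{theorem}

Thus $\lambda_2=\frac12$ and $\lambda_3=0$, which is less than the computations suggested. Remark \ref{r.numerics} explains why the true values are hard to see numerically.

\subsection{Geodesic distance Riesz energy on projective spaces}
Let $\Omega$ be a compact connected two-point homogeneous space, that is, a sphere or one of $\RP^d$, $\mathbb{CP}^d$, $\mathbb{HP}^d$, $\mathbb{OP}^2$. Denote by $D$ its real dimension, by $\sigma$ its invariant probability measure, and by $\vartheta$ its geodesic distance, scaled to have diameter $\pi$. For $s<D$ put
\begin{equation}\label{e.fs}
F_s=\frac1s\,\vartheta^{-s}\quad(s\ne0),\qquad F_0=-\log\vartheta,\qquad I_{F_s}(\mu)=\int_\Omega\int_\Omega F_s\,d\mu\,d\mu .
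\end{equation}
On $\RP^d$ we have $\vartheta=2\theta$, so optimizing $I_\lambda$ is the same as minimizing $I_{F_s}$ with $s=-\lambda$.

Spheres, and hence projective lines, were settled by Bilyk and Dai \cite{BilD}: there the critical exponent is $s=-1$. On $\FP^d$ with $d\ge2$, Gangolli \cite{Gan} showed that $\sigma$ is not a minimizer for $s=-1$, while \cite[Theorem 1.3]{BMN} shows that it is the unique minimizer for $(d-1)\dim_{\mathbb R}\mathbb F-1\le s<D$. Bilyk and Grabner \cite{BilG} extended Schoenberg's theory of positive definiteness to singular kernels, and deduced that no geodesic Riesz kernel is positive definite on projective spaces of all dimensions. Both \cite{BMN} and \cite{BilG} leave the critical exponent as an open problem.

\begin{theorem}\label{t.geodriesz}
Let $\Omega=\FP^d$ with $d\ge2$, and set
$$\sO=\frac{(d-1)\dim_{\mathbb R}\mathbb F}{2}-1 .$$
\begin{enumerate}[(i)]
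\item If $\sO\le s<D$, then $\sigma$ is the unique minimizer of $I_{F_s}$ among Borel probability measures on $\Omega$.
\item If $s<\sO$, then $\sigma$ is not a minimizer. Indeed, there are measures of smaller energy whose densities are smooth and arbitrarily close to $1$ in the uniform norm.
\end{enumerate}
\end{theorem}

The ranges compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
$\Omega$ & range in \cite{BMN} & exact range\\ \hline
$\RP^d$ & $d-2\le s<d$ & $\frac{d-3}{2}\le s<d$\\
$\mathbb{CP}^d$ & $2d-3\le s<2d$ & $d-2\le s<2d$\\
$\mathbb{HP}^d$ & $4d-5\le s<4d$ & $2d-3\le s<4d$\\
$\mathbb{OP}^2$ & $7\le s<16$ & $3\le s<16$
\end{tabular}
\end{center}

Recall that a metric $\vartheta$ has \emph{$p$-negative type} if $\sum c_ic_j\vartheta(x_i,x_j)^p\le0$ for all finite families of points $x_i$ and real numbers $c_i$ with $\sum c_i=0$. Equivalently, $\vartheta^{p/2}$ embeds isometrically into a Hilbert space \cite{Sch}.

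\begin{corollary}\label{c.type}
Let $\Omega=\FP^d$ with $d\ge2$.
\begin{enumerate}[(i)]
\item The geodesic distance has $p$-negative type, $p>0$, if and only if $\Omega=\RP^2$ and $p\le\frac12$.
\item The measure $\sigma$ minimizes the logarithmic energy $I_{F_0}$ if and only if $\Omega$ is $\RP^2$, $\RP^3\cong\mathrm{SO}(3)$ or $\mathbb{CP}^2$.
\end{enumerate}
\end{corollary}

The logarithmic kernel was examined in \cite{BilG} as a test of the sign of the critical exponent, and we claim no priority for the negative half of (ii).

\subsection{The nature of the phase transition}
On the sphere, all centrally symmetric measures are minimizers at the critical exponent \cite{BilD}. On projective spaces the minimizer stays unique at $s=\sO$, and it is even stable in the natural Sobolev norm, defined in \eqref{e.sob}.

\begin{theorem}\label{t.stable}
Let $\Omega=\FP^d$, $d\ge2$, and $\sO\le s<D$. There is $C=C(\Omega,s)$ such that every Borel probability measure $\mu$ satisfies
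$$C^{-1}\|\mu-\sigma\|_{H^{(s-D)/2}}^2\le I_{F_s}(\mu)-I_{F_s}(\sigma)\le C\|\mu-\sigma\|_{H^{(s-D)/2}}^2 .$$
\end{theorem}

Below $\sO$ the minimizers lose full support at once, but the energy they gain is smaller than any power of $\sO-s$.

\begin{theorem}\label{t.below}
Let $\Omega=\FP^d$, $d\ge2$, and $s=\sO-\delta$ with $\delta>0$.
\begin{enumerate}[(i)]
\item Minimizers of $I_{F_s}$ exist and are not unique, and none of them has full support.
\item There are $C_1,C_2>0$, depending only on $\Omega$, such that for all sufficiently small $\delta$
$$e^{-C_1/\delta}\le I_{F_s}(\sigma)-\min_\mu I_{F_s}(\mu)\le e^{-C_2/\delta}.$$
As $\delta\to0$, the minimizers converge weakly to $\sigma$.
\end{enumerate}
\end{theorem}

We do not identify the minimizers for $s<\sO$. In particular, the Fejes T\'oth conjecture is not settled here.

\subsection{Summary of the method}
The kernel $F_s$ is singular on the diagonal and also on the cut locus $\vartheta=\pi$. The diagonal contributes a term of order $n^{s-D}$ to its $n$th Jacobi coefficient, and the cut locus contributes an alternating term of order $n^{\sO-D}$. This forces $s\ge\sO$. On flat tori, a similar effect of the cut locus was found by Zhou \cite{Zho}.

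The main point is that this high-frequency obstruction is the only one. We prove this by a criterion of P\'olya type, Theorem \ref{t.criterion}. Criteria of this kind based on the truncated powers $(r-\vartheta)_+^\gamma$ are due to Beatson, zu Castell and Xu \cite{BCX,Xu}. Ours uses complete monotonicity in the variable $\tan^2(\vartheta/2)$ instead. The idea of obtaining positivity from Clausen's formula goes back to Askey and Gasper \cite{AskG}.

\section{Preliminaries: analysis on two-point homogeneous spaces, Jacobi polynomials}\label{s.prelim}

For the standard facts in this section see \cite{ADGMS} and \cite[\S2]{BMN}. The Jacobi parameters of $\Omega$ are $\alpha=\frac D2-1$ and $\beta$, where $\beta=\frac12\dim_{\mathbb R}\mathbb F-1$ on $\FP^d$ and $\beta=\alpha$ on spheres. Thus $\alpha\ge\beta\ge-\frac12$. We put
\begin{equation}\label{e.param}
\kappa=\alpha-\beta,\qquad c=\frac{\alpha+\beta+3}{2},\qquad\sO=\kappa-1 .
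\end{equation}
This agrees with the definition of $\sO$ in Theorem \ref{t.geodriesz}. Note that $\sO-D=-2c$, and that $\kappa>0$ exactly when $\Omega=\FP^d$ with $d\ge2$.

We regard kernels that depend only on the distance as functions of
$$z=\sin^2\frac{\vartheta(x,y)}{2}\in[0,1],$$
and primes on kernels denote derivatives in $z$. For fixed $x$ and $y$ distributed according to $\sigma$, the law of $z$ is
$$d\nu(z)=\frac{z^\alpha(1-z)^\beta}{\mathrm B(\alpha+1,\beta+1)}\,dz,$$
where $\mathrm B$ is the beta function. We use two families of Jacobi polynomials, normalized to equal $1$ at $z=0$:
$$R_n(z)={}_2F_1(-n,n+\alpha+\beta+1;\alpha+1;z),\qquad Q_k(z)={}_2F_1(-k,k+2c;\alpha+2;z).$$
They have parameters $(\alpha,\beta)$ and $(\alpha+1,\beta+1)$ respectively, and are bounded by $1$ in absolute value on $[0,1]$ \cite[Theorem 7.32.1]{Sze}. For $f\in L^1(\nu)$ let
$$\Lambda_n(f)=\int_0^1fR_n\,d\nu .$$
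This is a positive multiple of the $n$th coefficient in the Jacobi expansion of $f$, and we call it the Jacobi coefficient of $f$.

Let $V_n$ be the eigenspace of $-\Delta$ with eigenvalue $\ell_n=n(n+\alpha+\beta+1)$. Its dimension satisfies $m_n=O(n^{D-1})$, and the spaces $V_n$ span a dense subspace of $C(\Omega)$. For a real orthonormal basis $\{Y_{n,j}\}$ of $V_n$, the addition formula reads $\sum_jY_{n,j}(x)Y_{n,j}(y)=m_nR_n(z)$. The integral operator with kernel $f\in L^1(\nu)$ is bounded on $L^2(\sigma)$ and acts on $V_n$ as multiplication by $\Lambda_n(f)$.

For a probability measure $\mu$ put $I_f(\mu)=\iint f\,d\mu\,d\mu$ and
\begin{equation}\label{e.sob}
E_n(\mu)=\sum_{j=1}^{m_n}\Big(\int_\Omega Y_{n,j}\,d\mu\Big)^2,\qquad\|\mu-\sigma\|_{H^{r}}^2=\sum_{n\ge1}n^{2r}E_n(\mu).
\end{equation}
If $\mu$ has a bounded density, then
\begin{equation}\label{e.spectral}
I_f(\mu)=I_f(\sigma)+\sum_{n\ge1}\Lambda_n(f)E_n(\mu).
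\end{equation}
In particular, fix $x_0\in\Omega$, $n\ge1$ and $0<\varepsilon\le1$. The probability measure $d\mu_{n,\varepsilon}=\big(1+\varepsilon R_n(z(\cdot,x_0))\big)\,d\sigma$ satisfies
\begin{equation}\label{e.perturb}
I_f(\mu_{n,\varepsilon})=I_f(\sigma)+\varepsilon^2\,\frac{\Lambda_n(f)}{m_n}.
\end{equation}

It will be convenient to express $\Lambda_n(f)$ through $f'$. Write
$$w(z)=z^{\alpha+1}(1-z)^{\beta+1},\qquad L_k(h)=\int_0^1h\,Q_k\,w\,dz .$$
The Rodrigues formula for $Q_k$ is
\begin{equation}\label{e.rodrigues}
wQ_k=\frac1{(\alpha+2)_k}\frac{d^k}{dz^k}\Big(z^{k+\alpha+1}(1-z)^{k+\beta+1}\Big).
\end{equation}
Comparing it with the one for $R_n$ gives $(wQ_{n-1})'=(\alpha+1)z^\alpha(1-z)^\beta R_n$.

\begin{lemma}\label{l.parts}
Let $f\in L^1(\nu)$ be nonincreasing, continuous on $(0,1]$, and $C^1$ on $(0,1)$. Then $f'w$ is integrable, and for $n\ge1$
$$\Lambda_n(f)=\frac{L_{n-1}(-f')}{(\alpha+1)\mathrm B(\alpha+1,\beta+1)} .$$
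\end{lemma}

\begin{proof}
We have $f(z)-f(1)=\int_z^1(-f'(y))\,dy$. By Tonelli's theorem, $\int_0^1(-f'(y))\,\nu([0,y])\,dy<\infty$. Since $w(y)\le C\nu([0,y])$, the first claim follows. As $\Lambda_n$ vanishes on constants, Fubini's theorem gives
$$\Lambda_n(f)=\int_0^1(-f'(y))\int_0^yR_n\,d\nu\,dy .$$
The inner integral equals $w(y)Q_{n-1}(y)/\big((\alpha+1)\mathrm B(\alpha+1,\beta+1)\big)$.
\end{proof}

The lemma applies to $F_s$ for every $s<D$, including $s=0$, with
\begin{equation}\label{e.Fprime}
-F_s'(z)=\frac{\vartheta^{-s-1}}{\sqrt{z(1-z)}},\qquad\vartheta=2\arcsin\sqrt z .
\end{equation}
In particular, $\Lambda_n(F_s)$ is continuous in $s<D$ for each $n\ge1$.

\section{Positivity of the Jacobi coefficients}\label{s.pos}

The goal of this section is the following statement.

\begin{theorem}\label{t.pos}
If $\sO\le s<D$ and $s>-1$, then $\Lambda_n(F_s)>0$ for all $n\ge1$.
\end{theorem}

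On $\FP^d$ with $d\ge2$ we have $\sO\ge-\frac12$, so the condition $s>-1$ is automatic there.

Recall that a function $g$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^jg^{(j)}\ge0$ for all $j\ge0$. We use three classical facts \cite[\S XIII.4]{Fel}. Such functions are exactly the Laplace transforms of positive measures on $[0,\infty)$. They are closed under products. Finally, if $\phi>0$ and $\phi'$ is completely monotone, then $\phi^{-p}$ is completely monotone for every $p\ge0$.

We deduce Theorem \ref{t.pos} from a general criterion.

\begin{theorem}\label{t.criterion}
Let $f\in L^1(\nu)$ be continuous on $(0,1]$ and $C^1$ on $(0,1)$. Suppose that
\begin{equation}\label{e.crit}
-\sin^\kappa\Big(\frac\vartheta2\Big)\,\frac{df}{d\vartheta}=g\Big(\tan^2\frac\vartheta2\Big),\qquad0<\vartheta<\pi,
\end{equation}
where $g$ is completely monotone. Then $\Lambda_n(f)\ge0$ for all $n\ge1$. If $g$ is not constant, all these inequalities are strict.
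\end{theorem}

The proof starts from a hypergeometric inequality. It is of the type studied by Askey and Gasper \cite{AskG,Gas}, and its ${}_1F_2$ analogue belongs to the Newton diagram of Cho and Yun \cite{ChoY}. The ratio of gamma functions in its proof appears in \cite{BusI}. We include the complete argument.

\begin{lemma}\label{l.clausen}
Let $\gamma=\beta+\frac12$ and $k\ge0$. The function
$$J_k(Z)=\int_0^Z(Z-z)^\gamma z^{c-1}Q_k(z)\,dz$$
is nonnegative on $(0,1]$ and has only finitely many zeros there.
\end{lemma}

\begin{proof}
Put $a=c+\frac12$, $p=\frac\kappa2\ge0$ and $q=\beta+1>0$. Then
$$a+p=\alpha+2,\qquad a+q=c+\gamma+1,\qquad a+p+q=2c .$$
Termwise integration gives $J_k(Z)=\mathrm B(c,\gamma+1)Z^{c+\gamma}S(Z)$, where
$$S(Z)=\sum_{j=0}^k\frac{(-k)_j(k+2c)_j(c)_j}{j!\,(a+p)_j(a+q)_j}\,Z^j .$$
Since $S$ is a polynomial with $S(0)=1$, it has finitely many zeros. It remains to show that $S\ge0$ on $[0,1]$.

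Clausen's formula \cite[(16.12.2)]{DLMF} states that
$${}_2F_1(u,v;u+v+\tfrac12;Z)^2={}_3F_2(2u,2v,u+v;\,2u+2v,u+v+\tfrac12;Z),\qquad|Z|<1 .$$
Taking $u=-\frac k2$ and $v=c+\frac k2$, we see that the polynomial
$$S_0(Z)=\sum_{j=0}^k\frac{(-k)_j(k+2c)_j(c)_j}{j!\,(2c)_j(a)_j}\,Z^j$$
is nonnegative on $[0,1]$. The $j$th coefficient of $S$ is that of $S_0$ multiplied by
$$\frac{(2c)_j(a)_j}{(a+p)_j(a+q)_j}=\frac{M_j}{M_0},\qquad\text{where}\quad M_j=\frac{\Gamma(2c+j)\Gamma(a+j)}{\Gamma(a+p+j)\Gamma(a+q+j)} .$$
By Gauss's summation formula \cite[(15.4.20)]{DLMF} and the beta integral,
$$M_j={}_2F_1(p,q;2c+j;1)=1+\sum_{l\ge1}\frac{(p)_l(q)_l}{l!\,(l-1)!}\int_0^1y^{j+2c-1}(1-y)^{l-1}\,dy .$$
All terms are nonnegative. Hence $M_j/M_0=\int y^j\,d\eta(y)$ for a probability measure $\eta$ on $[0,1]$ which does not depend on $j$. Therefore $S(Z)=\int S_0(yZ)\,d\eta(y)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.criterion}]
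Let $T=\tan^2(\vartheta/2)=z/(1-z)$ and $k=n-1$. Since $dz/d\vartheta=\sqrt{z(1-z)}$, condition \eqref{e.crit} says that
$$-f'(z)\,w(z)=g(T)\,z^{c-1}(1-z)^\gamma .$$
By Lemma \ref{l.parts}, this function is integrable, and $\Lambda_n(f)$ is a positive multiple of its integral against $Q_k$. Write $g(T)=\int_{[0,\infty)}e^{-uT}\,d\omega(u)$ with $\omega\ge0$. By Fubini's theorem,
$$L_k(-f')=\int_{[0,\infty)}K(u)\,d\omega(u),\qquad K(u)=\int_0^1e^{-uT}z^{c-1}(1-z)^\gamma Q_k(z)\,dz .$$
Lemma \ref{l.clausen} gives $K(0)=J_k(1)\ge0$. For $u>0$ we use the identities
$$e^{-uT}=\frac{u^{\gamma+1}}{\Gamma(\gamma+1)}\int_T^\infty(\tau-T)^\gamma e^{-u\tau}\,d\tau,\qquad(1-z)(\tau-T)=(1+\tau)\Big(\frac{\tau}{1+\tau}-z\Big).$$
Together with Fubini's theorem and Lemma \ref{l.clausen}, they give
$$K(u)=\frac{u^{\gamma+1}}{\Gamma(\gamma+1)}\int_0^\infty e^{-u\tau}(1+\tau)^\gamma J_k\Big(\frac\tau{1+\tau}\Big)\,d\tau>0 .$$
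Thus $\Lambda_n(f)\ge0$. If $g$ is not constant, then $\omega((0,\infty))>0$ and the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pos}]
Put $\theta=\vartheta/2=\arctan\sqrt T$. We have $-dF_s/d\vartheta=\vartheta^{-s-1}$ and $s+1=(s-\sO)+\kappa$. Hence \eqref{e.crit} holds for $f=F_s$ with
\begin{equation}\label{e.g}
g(T)=2^{-s-1}\,\theta^{-(s-\sO)}\Big(\frac{\theta}{\sin\theta}\Big)^{-\kappa}.
\end{equation}
The derivative $d\theta/dT=\frac12T^{-1/2}(1+T)^{-1}$ is completely monotone. Next,
$$\frac\theta{\sin\theta}=\int_0^1\frac{dy}{\sqrt{1-y^2\sin^2\theta}}=\int_0^1\Big(\frac{1+T}{1+(1-y^2)T}\Big)^{1/2}dy .$$
Consequently
$$\frac d{dT}\,\frac\theta{\sin\theta}=\frac12\int_0^1y^2\,(1+T)^{-1/2}\big(1+(1-y^2)T\big)^{-3/2}\,dy$$
is completely monotone too. Since $s-\sO\ge0$ and $\kappa\ge0$, both factors in \eqref{e.g} are completely monotone, and so is $g$. The sum of these two exponents is $s+1>0$, so $g$ is strictly decreasing. Theorem \ref{t.criterion} now applies.
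\end{proof}

\section{Asymptotics of the Jacobi coefficients}\label{s.asymp}

The leading singularity of $F_s$ on the cut locus is carried by the continuous kernel
$$W_s=2\pi^{-s-1}\sqrt{1-z}=2\pi^{-s-1}\cos\frac\vartheta2 .$$
Define
$$A_s=\frac{\Gamma(\alpha+\beta+2)}{\Gamma(\beta+1)}\cdot\frac{\Gamma(\frac{D-s}2)}{2^{s+1}\Gamma(1+\frac s2)},\qquad B_s=\frac{\Gamma(\alpha+\beta+2)}{\Gamma(\beta+1)}\cdot\frac{\Gamma(\beta+\frac32)}{\pi^{s+3/2}} .$$
Then $B_s>0$ for all $s$, and $A_s>0$ for $-2<s<D$. At the poles of $\Gamma(1+\frac s2)$ we set $A_s=0$.

\begin{proposition}\label{p.asymp}
As $n\to\infty$, uniformly for $s$ in compact subsets of $(-\infty,D)$,
\begin{align}
\Lambda_n(W_s)&=(-1)^{n-1}B_s\,n^{\sO-D}\big(1+O(n^{-1})\big),\label{e.asW}\\
\Lambda_n(F_s-W_s)&=A_s\,n^{s-D}+O\big(n^{s-D-1}+n^{\sO-D-1}\big).\label{e.asF}
\end{align}
\end{proposition}

\begin{proof}
Let $k=n-1$. By Lemma \ref{l.parts}, we need to evaluate $L_k(-F_s')$ and $L_k(-W_s')$. We first compute $L_k$ on powers, then bound it on smooth functions, and finally decompose $-F_s'$ into terms of these two kinds.

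Let $p>-\alpha-2$ and $q>-\beta-2$. We insert \eqref{e.rodrigues} and integrate by parts $k$ times. The boundary terms vanish, and we get
\begin{align*}
L_k(z^p)&=\frac{(-p)_k}{(\alpha+2)_k}\,\mathrm B(p+\alpha+2,\,k+\beta+2),\\
L_k\big((1-z)^q\big)&=(-1)^k\frac{(-q)_k}{(\alpha+2)_k}\,\mathrm B(k+\alpha+2,\,q+\beta+2).
\end{align*}
Recall that $\Gamma(n+u)/\Gamma(n+v)=n^{u-v}(1+O(n^{-1}))$ for bounded $u,v$. Thus, locally uniformly in $p$ and $q$,
\begin{align}
L_k(z^p)&=\frac{\Gamma(\alpha+2)\Gamma(p+\alpha+2)}{\Gamma(-p)}\,n^{-2p-D-2}\big(1+O(n^{-1})\big),\label{e.Lp}\\
L_k\big((1-z)^q\big)&=(-1)^{n-1}\frac{\Gamma(\alpha+2)\Gamma(q+\beta+2)}{\Gamma(-q)}\,n^{-2q-1-2c}\big(1+O(n^{-1})\big).\label{e.Lq}
\end{align}
We have $-W_s'=\pi^{-s-1}(1-z)^{-1/2}$, $-2c=\sO-D$, and
$$\frac{\Gamma(\alpha+2)}{(\alpha+1)\mathrm B(\alpha+1,\beta+1)}=\frac{\Gamma(\alpha+\beta+2)}{\Gamma(\beta+1)} .$$
So \eqref{e.Lq} with $q=-\frac12$ proves \eqref{e.asW}.

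Next consider the Jacobi operator
$$\mathcal Dh=w^{-1}\big(z(1-z)wh'\big)'=z(1-z)h''+\big(\alpha+2-(2c+1)z\big)h' .$$
It is symmetric on $C^2[0,1]$ with respect to the weight $w$, and $\mathcal DQ_k=-k(k+2c)Q_k$. Moving it $M$ times from $Q_k$ to $h$ and using $|Q_k|\le1$, we obtain
\begin{equation}\label{e.smooth}
|L_k(h)|\le C_M\,n^{-2M}\|h\|_{C^{2M}[0,1]} .
\end{equation}
Fix $M\ge c+\frac12$, so that $n^{-2M}\le n^{\sO-D-1}$.

By \eqref{e.Fprime}, near $z=0$ the function $-F_s'$ is $z^{-s/2-1}$ times a convergent power series $\sum u_jz^j$, with $u_0=2^{-s-1}$. Near $z=1$ we have $\vartheta=\pi-2\arcsin\sqrt{1-z}$. There $-F_s'$ is the sum of an analytic function of $z$ and a convergent series $\sum v_j(1-z)^{j-1/2}$, with $v_0=\pi^{-s-1}$. These expansions depend analytically on $s$. Given a compact set of exponents $s$, we can therefore choose $J$ so large that
$$h=-F_s'-\sum_{j=0}^Ju_jz^{j-s/2-1}-\sum_{j=0}^Jv_j(1-z)^{j-1/2}$$
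is bounded in $C^{2M}[0,1]$, uniformly over this set.

The term with $v_0$ is exactly $-W_s'$. By \eqref{e.Lp}, the term with $u_0$ contributes $A_sn^{s-D}(1+O(n^{-1}))$ to $\Lambda_n(F_s)$. The other terms of the two sums contribute $O(n^{s-D-2})$ and $O(n^{\sO-D-2})$, by \eqref{e.Lp} and \eqref{e.Lq}. The remainder $h$ contributes $O(n^{\sO-D-1})$, by \eqref{e.smooth}. This proves \eqref{e.asF}.
\end{proof}

At $s=\sO$ the two main terms have the same order, and the ratio of their constants is
\begin{equation}\label{e.rho}
\rho:=\frac{A_{\sO}}{B_{\sO}}=\Big(\frac\pi2\Big)^\kappa\,\frac{\Gamma(\beta+\frac32+\frac\kappa2)}{\Gamma(\beta+\frac32)}\cdot\frac{\Gamma(\frac12)}{\Gamma(\frac12+\frac\kappa2)}\ \ge\ \Big(\frac\pi2\Big)^\kappa .
\end{equation}
The inequality holds because $\Gamma(x+\frac\kappa2)/\Gamma(x)$ is nondecreasing in $x>0$. In particular $\rho>1$ when $\kappa>0$.

\begin{corollary}\label{c.coeff}
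Let $\Omega=\FP^d$ with $d\ge2$.
\begin{enumerate}[(i)]
\item If $\sO\le s<D$, there is $C>0$ such that $C^{-1}n^{s-D}\le\Lambda_n(F_s)\le Cn^{s-D}$ for all $n\ge1$.
\item If $s<\sO$, then $\Lambda_n(F_s)<0$ for all sufficiently large even $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Proposition \ref{p.asymp}. For $s>\sO$, the sequence $n^{D-s}\Lambda_n(F_s)$ tends to $A_s>0$. For $s=\sO$ its limit points are $A_s\pm B_s$, and both are positive by \eqref{e.rho}. All its terms are positive by Theorem \ref{t.pos}, which proves (i). For $s<\sO$, the sequence $n^{D-\sO}\Lambda_n(F_s)$ tends to $-B_s<0$ along even $n$.
\end{proof}

\section{Energy minimization with singular kernels}\label{s.singular}

That positive coefficients imply the minimality of $\sigma$ is known for singular kernels, see \cite[Theorem 4.2]{BMN} and \cite[\S3]{BilG}. We need a little more, namely identity \eqref{e.spectral} for arbitrary measures. It follows from the averaging argument of \cite[\S4]{BMN}, which we recall.

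\begin{lemma}\label{l.identity}
Let $s<D$ and $f=F_s+\varphi$ with $\varphi\in C[0,1]$. If $\Lambda_n(f)\ge0$ for all $n\ge1$, then \eqref{e.spectral} holds for every Borel probability measure $\mu$, both sides being allowed to equal $+\infty$.
\end{lemma}

\begin{proof}
For $0<\varepsilon\le1$, let $\mathcal B_\varepsilon(x)$ be the geodesic ball of radius $\varepsilon$ about $x$. Let $\mu^\varepsilon$ be the probability measure with the bounded density $\mu(\mathcal B_\varepsilon(x))/\sigma(\mathcal B_\varepsilon(x))$. Then $E_n(\mu^\varepsilon)=\chi_n(\varepsilon)^2E_n(\mu)$, where $\chi_n(\varepsilon)$ is the mean of $R_n$ over $\{\vartheta<\varepsilon\}$. We have $|\chi_n(\varepsilon)|\le1$, and $\chi_n(\varepsilon)\to1$ as $\varepsilon\to0$. Apply \eqref{e.spectral} to $\mu^\varepsilon$. The terms of the series are nonnegative, so $I_f(\mu^\varepsilon)$ tends to the right-hand side of \eqref{e.spectral} for $\mu$.

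It remains to show that $I_f(\mu^\varepsilon)\to I_f(\mu)$. We have $I_f(\mu^\varepsilon)=\iint f^\varepsilon\,d\mu\,d\mu$, where $f^\varepsilon(x,y)$ is the mean of $f$ over $\mathcal B_\varepsilon(x)\times\mathcal B_\varepsilon(y)$. The functions $f^\varepsilon$ are uniformly bounded below and converge to $f$ everywhere, with values in $(-\infty,+\infty]$. If $I_f(\mu)=\infty$, Fatou's lemma finishes the proof. Otherwise we use dominated convergence, for which it suffices to know that $f^\varepsilon\le C(1+|f|)$.

This bound is trivial for $s<0$. For $s\ge0$, add a constant to $F_s$ to obtain a decreasing function $G\ge1$ of the distance $r\in(0,\pi]$. It satisfies $G(r/2)\le CG(r)$. Since $s<D$, it also satisfies $\int_{\mathcal B_r(y)}G(\vartheta(u,y))\,d\sigma(u)\le Cr^DG(r)$. Consider the mean of $G(\vartheta(\cdot,y))$ over $\mathcal B_\varepsilon(x)$. If $\vartheta(x,y)>2\varepsilon$, it is at most $G(\vartheta(x,y)/2)$. Otherwise $\mathcal B_\varepsilon(x)\subset\mathcal B_{3\varepsilon}(y)$, and it is at most $CG(3\varepsilon)$. In both cases it is at most $CG(\vartheta(x,y))$. Applying this in each variable gives the required bound.
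\end{proof}

\begin{proof}[Proof of Theorems \ref{t.main}, \ref{t.geodriesz} and \ref{t.stable}]
Let $\sO\le s<D$. Lemma \ref{l.identity} and Corollary \ref{c.coeff}(i) give Theorem \ref{t.stable}. If $\mu\ne\sigma$, then $E_n(\mu)>0$ for some $n\ge1$, because the $V_n$ span a dense subspace of $C(\Omega)$. Hence $I_{F_s}(\mu)>I_{F_s}(\sigma)$, which is Theorem \ref{t.geodriesz}(i).

For $s<\sO$, Corollary \ref{c.coeff}(ii) provides an $n$ with $\Lambda_n(F_s)<0$. By \eqref{e.perturb}, $I_{F_s}(\mu_{n,\varepsilon})<I_{F_s}(\sigma)$ for every $\varepsilon\in(0,1]$. This is Theorem \ref{t.geodriesz}(ii). Theorem \ref{t.main} is the case $\Omega=\RP^d$, $\lambda=-s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.type}]
By the theorem of Schoenberg and Gangolli for continuous kernels (see \cite[Theorem 2.1]{BMN}), $p$-negative type is equivalent to $\Lambda_n(F_{-p})\ge0$ for all $n\ge1$. By Corollary \ref{c.coeff}, this means $-p\ge\sO$. Among the spaces $\FP^d$ with $d\ge2$, only $\RP^2$ has $\sO<0$, namely $\sO=-\frac12$. Only $\RP^3$ and $\mathbb{CP}^2$ have $\sO=0$. Both statements follow.
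\end{proof}

\section{Below the critical exponent}\label{s.below}

In this section $\Omega=\FP^d$ with $d\ge2$, and $s=\sO-\delta$ with $\delta>0$. We first locate the first negative coefficient.

\begin{proposition}\label{p.first}
Let $N(s)$ be the least $n\ge1$ with $\Lambda_n(F_s)<0$. Then $\delta\log N(s)\to\log\rho$ as $\delta\to0$, where $\rho>1$ is given by \eqref{e.rho}.
\end{proposition}

\begin{proof}
Define $a_n=a_n(s)$ and $b_n=b_n(s)$ by
\begin{equation}\label{e.anbn}
\Lambda_n(F_s-W_s)=a_n\,n^{s-D},\qquad\Lambda_n(W_s)=(-1)^{n-1}b_n\,n^\delta\,n^{s-D}.
\end{equation}
By Proposition \ref{p.asymp}, $a_n=A_s+O(n^{-1/2})$ and $b_n=B_s+O(n^{-1})$, uniformly for $\delta\le\frac12$. Fix $1<r<\rho<r'$. There are $n_0$ and $c_0>0$ such that, for all sufficiently small $\delta$,
\begin{equation}\label{e.high}
a_n,b_n\ge c_0\quad\text{and}\quad r<\frac{a_n}{b_n}<r'\qquad\text{for }n\ge n_0 .
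\end{equation}
Now use Theorem \ref{t.pos} at $s=\sO$ and the continuity of the coefficients in $s$. After decreasing $c_0$, we also have, for all sufficiently small $\delta$,
\begin{equation}\label{e.low}
\Lambda_n(F_s)\ge c_0\qquad\text{for }1\le n<n_0 .
\end{equation}
It follows that $\Lambda_n(F_s)>0$ for $1\le n\le r^{1/\delta}$, and that $\Lambda_n(F_s)<0$ for even $n\ge(r')^{1/\delta}$. Since $r$ and $r'$ can be taken arbitrarily close to $\rho$, the claim follows.
\end{proof}

\begin{remark}\label{r.numerics}
A computation of boundedly many coefficients therefore always suggests too large a range of minimality. If the first $N$ coefficients are tested, the error in the critical exponent is expected to be about $\log\rho/\log N$. Here $\rho\approx1.64$ on $\RP^2$ and $\rho=\pi^2/4$ on $\RP^3$. As a rough guide, the main terms in Proposition \ref{p.asymp} balance at $n=(A_s/B_s)^{1/\delta}$. For the values $\lambda=0.59$ on $\RP^2$ and $\lambda=0.125$ on $\RP^3$ reported in \cite{BMN}, this gives $n\approx80$ and $n\approx660$.
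\end{remark}

\begin{proof}[Proof of Theorem \ref{t.below}]
(i) The kernel is lower semicontinuous and bounded below, so a minimizer $\mu$ exists. Its energy $E$ is finite, and $E<I_{F_s}(\sigma)$ by Theorem \ref{t.geodriesz}. Since $\mu\ne\sigma$, some isometry maps $\mu$ to a different minimizer.

Let $U(x)=\int F_s\,d\mu(y)$ be the potential of $\mu$. Comparing $\mu$ with $(1+\varepsilon h)\mu$, for bounded $h$ with $\int h\,d\mu=0$, shows that $U=E$ holds $\mu$-almost everywhere. The set $\{U>E\}$ is open and $\mu$-null, so it is disjoint from the support of $\mu$. If the support were all of $\Omega$, we would get $I_{F_s}(\sigma)=\int U\,d\sigma\le E$, a contradiction.

(ii) Fix $1<r<\rho<r'$, and let $\delta$ be so small that \eqref{e.high} and \eqref{e.low} hold. Below, constants do not depend on $\delta$.

For the lower bound, let $n$ be the least even integer with $n\ge(2r')^{1/\delta}$. Then $b_nn^\delta\ge2a_n$, so $\Lambda_n(F_s)\le-c_0n^{s-D}$. By \eqref{e.perturb} and $m_n=O(n^{D-1})$,
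$$I_{F_s}(\sigma)-I_{F_s}(\mu_{n,1})\ge C^{-1}n^{s-2D+1}\ge e^{-C_1/\delta}.$$

For the upper bound we smooth the singularity on the cut locus. Let $p_t\ge0$ be the heat kernel of $\Omega$, which acts on $V_n$ as multiplication by $e^{-t\ell_n}$. Put
$$t=r^{-1/\delta},\qquad W_{s,t}(x,y)=\int_\Omega p_t(x,u)\,W_s(z(u,y))\,d\sigma(u).$$
This kernel is continuous, depends only on the distance, and has $\Lambda_n(W_{s,t})=e^{-t\ell_n}\Lambda_n(W_s)$. Since $z=(\alpha+1)(1-R_1)/\ell_1$,
$$\int_\Omega p_t(x,u)\,z(x,u)\,d\sigma(u)=\frac{\alpha+1}{\ell_1}\big(1-e^{-t\ell_1}\big)\le(\alpha+1)t .$$
The kernel $W_s$ is a Lipschitz function of $\vartheta$, and $\vartheta\le\pi\sqrt z$. The triangle inequality and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{e.heat}
\|W_{s,t}-W_s\|_\infty\le C\sqrt t .
\end{equation}

We claim that $f=F_s-W_s+W_{s,t}$ has $\Lambda_n(f)\ge0$ for all $n\ge1$, provided $\delta$ is small. For $n<n_0$ this follows from \eqref{e.low} and \eqref{e.heat}. For $n\ge n_0$ we use \eqref{e.anbn}, \eqref{e.high}, the bound $\ell_n\ge n$, and the identity $n^\delta=r(nt)^\delta$ to get
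$$\Lambda_n(f)\ge n^{s-D}b_n\big(r-n^\delta e^{-nt}\big)=n^{s-D}b_n\,r\big(1-(nt)^\delta e^{-nt}\big).$$
This is nonnegative because $x^\delta\le e^x$ for $x>0$ and $0<\delta\le1$.

Also $I_f(\sigma)=I_{F_s}(\sigma)$, since $\Lambda_0(W_{s,t})=\Lambda_0(W_s)$. By Lemma \ref{l.identity} and \eqref{e.heat}, every probability measure $\mu$ satisfies
\begin{equation}\label{e.final}
I_{F_s}(\mu)\ge I_f(\mu)-C\sqrt t=I_{F_s}(\sigma)+\sum_{n\ge1}\Lambda_n(f)E_n(\mu)-Cr^{-1/(2\delta)} .
\end{equation}
Dropping the series gives the upper bound, with any $C_2<\frac12\log r$.

Finally, if $\mu$ is a minimizer, \eqref{e.final} gives $\Lambda_n(f)E_n(\mu)\le Cr^{-1/(2\delta)}$. For fixed $n\ge1$, we have $\Lambda_n(f)\to\Lambda_n(F_{\sO})>0$ as $\delta\to0$. Hence $E_n(\mu)\to0$ for every $n\ge1$, which means that the minimizers converge weakly to $\sigma$.
\end{proof}

\end{document}
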